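\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Pub}{\mathrm{Pub}}

\title{The Optimal Steiner Tree Bound for Set Disjointness on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total communication needed to decide whether $k$ subsets of $[n]$, held at the terminals of a network, have a common element. Intersecting the sets along a minimum Steiner tree, of cost $\ST$, takes $O(n\cdot\ST)$ bits. Chattopadhyay and Rudra (ICALP'15) proved a randomized lower bound of $\Omega(n\cdot\ST/\log^2k)$.

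We determine the best possible bound of this form. Every network needs $\Omega(n\cdot\ST\cdot\log\log k/\log k)$ bits, and on certain trees this many bits suffice for all $n\ge\log k$. In particular, the Steiner tree protocol is not always optimal. We also identify a packing parameter that gives the cost on each individual network to within a factor $O(\log\log k)$, for $n\ge\log k$.

The protocol reconciles partial intersections along a hierarchy of nets. The lower bound uses one distribution that is hard at all distance scales, together with a two-party theorem showing that it takes many bits to predict the coordinates on which a protocol can stop early.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with a processor at every node, and let $K\subseteq V$ be a set of $k\ge4$ \emph{terminals}. Each terminal holds a subset of $[n]$, written as an $n$-bit vector. In \emph{Set-Disjointness}, a designated terminal must announce whether some element lies in all $k$ sets. Nodes exchange bits with their neighbors in rounds, over private channels. They share public coins and may err with probability $1/3$ on each input. The cost of a protocol is the expected number of bits sent over all edges on the worst input, and $R_n(G,K)$ denotes the optimal cost. This is the model of~\cite{CRR14,CR15}. As in those papers, silence carries no information: in every round, both ends of an edge know whether a bit is due on it in either direction.

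Two networks have received particular attention. For the star, Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV13} proved the tight bound $\Omega(nk)$. Ros\'en and Urrutia~\cite{RU19} obtained the same bound for the complete network, in an asynchronous model and for $n=\Omega(k)$.

For general networks, let $\ST=\ST(G,K)$ be the least number of edges in a tree that connects $K$. Passing partial intersections up this tree costs $O(n\cdot\ST)$. Chattopadhyay and Rudra~\cite[Theorem 3]{CR15} showed that
\begin{equation}\label{eq:old}
R_n(G,K)\ge\Omega\left(\frac{n\cdot\ST}{\log^2k}\right).
\end{equation}
Later work~\cite{CLLR17} settled the number of \emph{rounds} up to polylogarithmic factors. For total communication on general networks, we know of no improvement to either~\eqref{eq:old} or the Steiner tree protocol.

One might expect the loss in~\eqref{eq:old} to be an artifact of the proof. The following observation suggests otherwise. A partial intersection can only shrink on its way up a hierarchy of clusters. If the hierarchy is deep, then most steps change it very little, and a set that is close to one the receiver already holds is cheap to send. We determine how much this can save.

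\section{Our Results}

Our main result replaces $\log^2k$ in~\eqref{eq:old} by $\log k/\log\log k$.

\begin{thm}\label{thm:main}
For every $G$, $K$ and $n\ge1$,
\[R_n(G,K)\ge\Omega\left(n\cdot\ST\cdot\frac{\log\log k}{\log k}\right).\]
\end{thm}

No further improvement is possible, even on trees.

\begin{thm}\label{thm:tree}
For every $k$ that is a power of two there is a tree $G$ with $k$ terminals such that, for all $n\ge\log k$,
\[R_n(G,K)\le O\left(n\cdot\ST\cdot\frac{\log\log k}{\log k}\right).\]
\end{thm}

Thus, for $n\ge\log k$, the largest possible value of $n\cdot\ST/R_n(G,K)$ is $\Theta(\log k/\log\log k)$. It also follows that the general star-to-Steiner-tree theorem~\cite[Theorem 5]{CR15} must lose at least this factor.

Since $\ST$ does not determine the cost, it is natural to ask which parameter does. Write $d$ for distance in $G$, and define the \emph{packing value}
\[\Phi=\Phi(G,K)=\max_{K'\subseteq K,\ |K'|\ge2}\ \sum_{v\in K'}d(v,K'\setminus\{v\}).\]
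The sum is known as the remote-pseudoforest objective in diversity maximization; see~\cite{MN23}. We will see that $\Omega(\ST/\log k)\le\Phi\le4\,\ST$.

\begin{thm}\label{thm:phi}
For every $G$, $K$ and $n\ge1$,
\[\Omega(n\Phi+\ST)\le R_n(G,K)\le O\big((n+\log k)\,\Phi\log\log k\big).\]
\end{thm}

For $n\ge\log k$, this reduces the gap between the bounds on each network from $\log^2k$ to $\log\log k$. At both ends of the range of $\Phi$ no gap remains:
\begin{itemize}
\item If $\Phi=\Theta(\ST)$, the cost is $\Theta(n\cdot\ST)$. This covers every connected graph with $K=V$.
\item If $\Phi=\Theta(\ST/\log k)$, Theorems~\ref{thm:main} and~\ref{thm:phi} give $\Theta(n\Phi\log\log k)$.
\end{itemize}

\section{Key Technical Results and Our Techniques}

\subsection{A Protocol That Pays for Changes}

The upper bounds come from a protocol that finds the entire intersection.

\begin{thm}\label{thm:protocol}
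With $O((n+\log k)\Phi\log\log k)$ bits in expectation, the designated terminal can compute a set that always contains the intersection of the inputs and equals it with probability at least $9/10$.
\end{thm}

\subsubsection{Proof Overview}

We merge the inputs along nested nets of the terminals, a standard structure in metric algorithms~\cite{KL04}. Each partial intersection is stored at a terminal, so its receiver always has a set to compare it with. Two sets that differ in $\Delta$ places can be reconciled with $O(\Delta\log(en/\Delta))$ bits plus a short check. This idea goes back to~\cite{SW73,Orl93}, and we use incremental hashing in the style of~\cite{BR11}. Reconciliation among many parties is studied in~\cite{BM14}.

The new point is the accounting. A coordinate contributes to $\Delta$ only where a maximal cluster without a zero meets a cluster with one. These maximal clusters are well separated, so their merges have total length $O(\Phi)$. Spreading this budget over $O(\log k)$ scales costs a further factor $O(\log\log k)$.

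\subsection{From Packings to Hierarchies}

The bound $\Omega(n\Phi)$ is a weighted form of the argument of~\cite{BEOPV13}, which builds on~\cite{BJKS04}. We apply it directly to cuts around disjoint balls, so we do not pay for simulating a star. It already gives $\Omega(n\cdot\ST/\log k)$. To gain the last factor $\log\log k$ we need a statement about two-party protocols.

Let $(x_j,y_j)_{j\in[m]}$ be independent and uniform on $\{00,01,10\}$. Let $\pi$ be the transcript of a finite private-coin protocol in which Alice holds $x$ and Bob holds $y$. The protocol is defined on all pairs of $m$-bit inputs and has a fixed speaking order. Put $U_j=(x_{<j},y_{>j})$, and let $P^j_{ab}$ be the law of $(U_j,\pi)$ when the $j$th pair is overwritten by $(a,b)$.

\begin{thm}\label{thm:two}
Let $F$ be a function of $\pi$, let $\cG_1,\dots,\cG_m$ be events determined by $F$, and let $0<\theta<1/2$. Summing over the values of $(U_j,\pi)$ in $\cG_j$, define
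\[\df_j=\sum_{\cG_j}\Big[(2\theta P^j_{10}-P^j_{00})_++(2\theta P^j_{01}-P^j_{00})_+\Big].\]
Then
\[\sum_j\big(\Pr[\cG_j]-P^j_{11}(\cG_j)\big)\le O(\theta^{-2})\Big(\sum_j\df_j+\sqrt{m\,H(F)}\Big).\]
\end{thm}

A small $\df_j$ means that, on $\cG_j$, the transcript almost never rules out a second zero in coordinate $j$. The theorem says that such events cannot detect the input $11$ unless they take many bits to describe.

\subsubsection{Proof Overview}

As in~\cite{CR15}, we grow balls around the terminals. This gives a hierarchy of clusters with $L=O(\log k)$ levels. Put $\delta=1/L$. Our goal is to show that a constant fraction of the cuts, by weight, carry $\Omega(n\delta\log(1/\delta))$ bits under a single distribution. In each coordinate, zeros spread down the hierarchy from one or two sources and miss a child cluster with probability about $\delta$.

Suppose that most cuts carry less. We first show that a cheap cluster holding only ones seldom rules out a hidden source. Otherwise it would also do so in the rare coordinates where the zeros just missed it, or one of its descendants would begin to do so in exactly those coordinates. Either behavior identifies an event of probability about $\delta$, and so reveals $\Omega(\delta\log(1/\delta))$ bits. Logarithmic gains from rare events also drive the broadcast lower bound of~\cite{BO15}.

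Next we sample a few cheap clusters. Their transcripts are short, yet they predict the coordinates in which most clusters have failed to rule out a source. This contradicts Theorem~\ref{thm:two}.

To prove Theorem~\ref{thm:two}, we show that after conditioning on $F$ a typical coordinate still behaves like a genuine protocol. This step follows the approach of direct product theorems~\cite{BRWY13} and of the change-of-measure converses of Tyagi and Watanabe~\cite{TW20}. We then stop that protocol when one of its likelihood ratios first becomes small. The gradual protocol for AND in~\cite{BGPW13} guided this step.

\section{Open Questions}

\begin{enumerate}
\item Theorem~\ref{thm:phi} leaves a factor $\log\log k$, and both of its ends are attained. Which parameter gives the cost on every network up to a constant?
\item For $n<\log k$ our protocol is dominated by the cost of checking the merges. How much can be saved over $n\cdot\ST$ in this range?
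\end{enumerate}

\section*{Notes on the Appendix}

Information is measured in nats, and $r$ denotes the public coins. The $j$th bits of all terminals form \emph{column} $j$, and superscripts index columns. We write $D$ for the largest distance between terminals, so that $D\le\ST$ and $2D\le\Phi$. We use one result of~\cite[Appendix E.1]{CR15}: a function that depends on the input of every terminal costs $\Omega(\ST)$. Hence $R_n(G,K)\ge\Omega(\ST)$.

\appendix

\section{Cuts and Information}

For $B\subset V$, let $\Pi_B$ record every bit that crosses the cut of $B$, with its round, edge and direction, followed by the output. Fix $r$. We say that $B$ is \emph{consistent} with a record $\tau$ if its nodes, when fed the incoming bits of $\tau$, produce the outgoing bits of $\tau$ (and its output, if the designated terminal is in $B$).

Induction on rounds gives the usual \emph{rectangle property}. For disjoint sets $B_i$, we have $\Pi_{B_i}=\tau_i$ for all $i$ exactly when each $B_i$ is consistent with $\tau_i$ and the remaining inputs satisfy a condition of their own. Moreover, the $\tau_i$ and the remaining inputs determine all messages on edges that do not lie inside a single $B_i$.

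\begin{lemma}\label{lem:entropy}
If $c$ bits cross the cut of $B$ in expectation, then $H(\Pi_B\mid r)\le c+1$.
\end{lemma}
\begin{proof}
Fix $r$ and the record up to some round. The inputs that produce this record form a rectangle. The schedule of the cut in the next round is a function of either side's inputs, so it is constant on the rectangle. Hence the crossing bits, listed in order, determine the record and form a prefix-free code. The output adds one bit.
\end{proof}

\begin{lemma}\label{lem:info}
\begin{enumerate}
\item[(a)] For distributions $P,Q$, an event $\cE$ and $t\ge1$, we have $P(\cE)\ln t\le\KL(P\|Q)+t\,Q(\cE)$.
\item[(b)] Let $X$ be a function of $\Gamma$. Let $\Omega$ be an event on which $X$ is constant, and let $D_1,D_2,\dots\subseteq\Omega$ be disjoint events, all determined by $\Gamma$. Then for every $Y$,
\[\sum_i\Pr[D_i]\,\KL\big((Y|D_i)\,\|\,(Y|\Omega)\big)\le I(\Gamma;Y\mid X).\]
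\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply $\E_Pf\le\KL(P\|Q)+\ln\E_Qe^f$ to $f=1_\cE\ln t$. For (b), note that
\[I(\Gamma;Y|X)\ge I(\Gamma;Y|X,1_\Omega)\ge\Pr[\Omega]\,I(\Gamma;Y|\Omega),\]
and replace $\Gamma$ by the index of the $D_i$ that occurs, if any.
\end{proof}

\section{The Lower Bound in Theorem~\ref{thm:phi}}\label{app:phi}

Let $K'$ attain $\Phi$ and put $d_v=d(v,K'\setminus\{v\})$, so that $d_v\le\Phi/2$. Consider the balls around $v\in K'$ of integer radius $t<d_v/2$. Balls with different centers are disjoint. If an edge leaves such a ball, then its inner endpoint determines both $v$ and $t$. So each edge lies in at most two of these cuts. A Steiner tree crosses all of them, which proves $\Phi\le4\,\ST$.

We use the following weighted version of the distribution in~\cite{BEOPV13}. Terminals outside $K'$ hold only ones, and columns are independent. In each column, pick $Z\in K'$ with $\Pr[Z=v]=d_v/\Phi$, and an independent bit $M$ with $\Pr[M=0]=2/3$. Terminal $Z$ gets $0$. The other terminals of $K'$ get independent uniform bits if $M=0$, and ones if $M=1$. Let $X_v$ be the input of $v$.

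Fix a protocol. Let $B_v$ be the ball around $v$ whose cut has the least expected communication $c_v$, and put $\Pi_v=\Pi_{B_v}$. Then the cost is at least $\frac14\sum_vd_vc_v$.

Let $h^2(P,Q)=1-\sum\sqrt{PQ}$. We use these standard facts~\cite{BJKS04}:
\begin{itemize}
\item $h$ is a metric, and total variation distance is at most $\sqrt2\,h$.
\item For a uniform bit $\beta$, we have $I(\beta;Y)\ge\Omega(h^2(Y|\beta=0,\,Y|\beta=1))$.
\item If $P_{ab}=f_ag_b$ pointwise, then $h(P_{00},P_{11})=h(P_{01},P_{10})$.
\end{itemize}

Put $\omega_v^j=(r,Z^{\ne j},M^{<j},X_v^{>j})$. Apply the chain rule, and drop from the conditioning variables that are independent of column $j$. This gives
\begin{align*}
c_v+1&\ge I(X_v;\Pi_v\mid r,M,Z)\ge\sum_jI(X_v^j;\Pi_v\mid M^j,Z^j,\omega_v^j),\\
c_v+1&\ge I(M;\Pi_v\mid r,X_v,Z)\ge\sum_jI(M^j;\Pi_v\mid X_v^j,Z^j,\omega_v^j).
\end{align*}
Fix $j$, $\omega_v^j$ and $Z^j=u\ne v$. Let $Q_{mb}$ be the law of $\Pi_v$ when the rest of column $j$ is drawn with $M^j=m$ and $v$ receives the bit $b$. The inputs on the two sides of the cut are independent, so $Q_{mb}=o_m\,a_{v,b}$. Here $a_{v,b}(\tau)$ is the probability, over $X_v^{<j}$, that $B_v$ is consistent with $\tau$. Therefore
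\[h(Q_{11},Q_{10})\le h(Q_{11},Q_{01})+h(Q_{01},Q_{10})\le2h(Q_{11},Q_{01})+h(Q_{01},Q_{00}).\]
Given $M^j=0$ the bit $X_v^j$ is uniform, and given $X_v^j=1$ the bit $M^j$ is uniform. Each of these conditions has probability $2/3$. Writing $\gamma_j(v,u)=\E\,h^2(Q_{11},Q_{10})$, we get
\begin{equation}\label{eq:cv}
c_v+1\ge\Omega\Big(\sum_j\sum_{u\ne v}\frac{d_u}{\Phi}\,\gamma_j(v,u)\Big).
\end{equation}

Now condition on $\omega_v^j$ for all $v\in K'$ at once. Let $P_S$ be the law of $(\Pi_v)_{v\in K'}$ when column $j$ has zeros exactly on $S$. By the rectangle property, $P_S=g\prod_va_{v,1[v\notin S]}$ for a function $g$ that does not depend on $S$. Both $\E\,h^2(P_{\{u\}},P_{\{u,v\}})$ and $\gamma_j(v,u)$ equal $1-\E\sqrt{a_{v,0}/a_{v,1}}$, where the last expectation is taken with $u$ as the only zero in column $j$.

Every other column contains a zero, so correctness gives $\E\,h^2(P_\emptyset,P_{\{u,v\}})\ge1/18$. Hence
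\[\tfrac1{18}\le\E\,h^2(P_{\{u\}},P_{\{v\}})\le2\gamma_j(v,u)+2\gamma_j(u,v).\]
Multiply~\eqref{eq:cv} by $d_v$ and sum over $v$. Since $\sum_{u\ne v}d_ud_v\ge\Phi^2/2$, we obtain $4R_n(G,K)+\Phi\ge\Omega(n\Phi)$. Together with $R_n(G,K)\ge\Omega(\ST)\ge\Omega(\Phi)$, this proves the bound.\qed

\section{The Upper Bounds}

\subsection{Merging two sets}

\begin{lemma}\label{lem:merge}
A sender holds $A\subseteq[n]$ and a receiver holds $B\subseteq[n]$. Let $\Delta=|A\triangle B|$, which neither of them knows, and let $\eta\le1/2$. Using $O(\log\sum_{i\le\Delta}\binom ni+\log(1/\eta))$ bits, the receiver can compute $B'$ such that $A\cap B\subseteq B'\subseteq B$ always, and $B'=A\cap B$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
The receiver lists all sets $A_1,A_2,\dots$ in nondecreasing order of distance from $B$. The sender transmits inner products modulo $2$ of $A$ with public random vectors. After each one, the receiver says whether to continue. The receiver tests $A_t$ once $\lceil\log_2(2t^2/\eta)\rceil$ products have arrived, and stops at the first $t$ that passes. This index is at most that of $A$, which is at most $\sum_{i\le\Delta}\binom ni$. Also, $A_t\ne A$ has probability at most $\sum_t\eta/(2t^2)<\eta$.

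The receiver then sends $B\setminus A_t$, a set of size at most $\Delta$, using a self-delimiting code for its rank among all sets ordered by size. The sender replies whether this set is disjoint from $A$. If it is, the receiver deletes it from $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:protocol}}

Let $N_0=K$, and let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances at least $4^i$. Stop when one point remains. In phase $i$, the points $x\in N_{i-1}\setminus N_i$ take turns merging their sets into that of a nearest point $p(x)\in N_i$. They do so along a shortest path, which has length less than $4^i$. Each merge has a fixed window of rounds and every node on the path sees the whole exchange, so the protocol is legal. The last point forwards its set to the designated terminal, at cost at most $nD$.

In phases with $4^i\le D/k$ the sets are sent in full. This costs at most $nD$ in total, because each terminal sends once. The other phases have $D/k<4^i\le4D$, so there are at most $\ell=\lceil\log_2k\rceil+2$ of them. They use Lemma~\ref{lem:merge} with $\eta=1/(10n\ell)$. In each such phase the paths have total length at most $4^i|N_{i-1}|\le4\Phi$.

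For $x\in N_i$, let $C(x,i)$ be the cluster of terminals merged into $x$ by the end of phase $i$. We claim that
\begin{equation}\label{eq:sep}
d(x,y)\ge4^i/6\qquad\text{for all }y\in K\setminus C(x,i).
\end{equation}
This is clear for $i=0$. Otherwise $y$ is within $4^i/3$ of its representative $y'\in N_{i-1}$. Some point of $N_i$ other than $x$ is nearest to $y'$, so $d(x,y')\ge4^i/2$. This proves~\eqref{eq:sep}.

First consider an execution in which no merge fails, and fix a column that contains a zero. Call a cluster \emph{maximal} if it has no zero in this column, while the cluster containing it one phase later has one. Suppose that the two sets in a phase-$i$ merge disagree in this column. If the sender has a one, then $C(x,i-1)$ is maximal. If the receiver has a one, then $C(p(x),i-1)$ is maximal and the receiver now acquires a zero. In either case charge the merge to that cluster. No cluster is charged twice, and maximal clusters are disjoint. Take $K'$ to consist of their centers together with one terminal that holds a zero. By~\eqref{eq:sep}, the charged merges have total length at most $24\Phi$. Summing over columns, we get
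\[\sum_ed_e\Delta_e\le24n\Phi,\]
where merge $e$ has length $d_e$ and its two sets differ in $\Delta_e$ places.

In the real execution, each stored set contains its failure-free counterpart. It can contain an extra element $j$ only if one of at most $\ell$ merges fails on the route from a fixed zero of column $j$. So the expected number of extra elements is at most $n\ell\eta=1/10$. This proves the error guarantee. It also shows that the expected difference at merge $e$ is at most $\Delta_e+1$. Finally,
\[\ln\sum_{i\le\Delta}\binom ni\le\Delta\ln\frac{en}{\Delta}\le\Delta\ln\ell+\frac n\ell .\]
The expected cost is therefore
\[O\big(nD+n\Phi\log\ell+\ell\Phi(n/\ell+\log(n\ell))\big)=O\big((n+\ell)\Phi\log\ell\big).\]
This proves Theorem~\ref{thm:protocol} and completes the proof of Theorem~\ref{thm:phi}.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}

Take a complete binary tree whose $k$ leaves are the terminals. Replace the edge above each node of height $i$ by a path of length $2^i$. Then $\ST=k\log_2k$.

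Given $K'$ and $v\in K'$, consider the largest subtree that contains $v$ and no other point of $K'$. If it has $2^i$ leaves, then $d(v,K'\setminus\{v\})\le4\cdot2^i$. These subtrees are disjoint, so $\Phi\le4k$. For $n\ge\log k$, Theorem~\ref{thm:protocol} gives cost $O(nk\log\log k)$.\qed

\section{Proof of Theorem~\ref{thm:two}}

\paragraph{The effect of conditioning on $F$.} For any random variable $Y$, define
\[\Delta(Y)=\sum_jH(x_j\mid y_j,U_j,Y)-H(x\mid y,Y).\]
The chain rule gives $\Delta(Y)\ge0$. Since $\sum_jH(x_j|y_j)=H(x|y)$, we also have $\Delta(F)\le H(F)$ and $\sum_jI(x_j;F\mid y_j,U_j)\le H(F)$. Summing the identity
\[H(x_{\le j},y_{>j}|Y)-H(x_{<j},y_{\ge j}|Y)=H(x_j|y_j,U_j,Y)-H(y_j|x_j,U_j,Y)\]
over $j$ shows that $\Delta(Y)$ is unchanged when the roles of $x$ and $y$ are exchanged.

For a message $\pi_t$ of Alice, put $V_{j,t}=I(y_j;\pi_t\mid x_j,U_j,F,\pi_{<t})$. For a message of Bob, exchange $x_j$ and $y_j$. For Alice's messages,
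\[\sum_jV_{j,t}=\Delta(F,\pi_{<t})-\Delta(F,\pi_{\le t})+I(y;\pi_t\mid x,F,\pi_{<t}).\]
The last term is at most $I(F;\pi_t\mid x,y,\pi_{<t})$, because $I(y;\pi_t\mid x,\pi_{<t})=0$. Bob's messages are symmetric. Summing over $t$ gives $\sum_{j,t}V_{j,t}\le2H(F)$. Hence the numbers
\[\kappa_j=\sum_tV_{j,t}+I(x_j;F\mid y_j,U_j)+I(y_j;F\mid x_j,U_j)\]
sum to at most $4H(F)$.

\paragraph{A protocol for one coordinate.} Fix $j$, drop it from $P^j_{ab}$ and $\cG_j$, and put $Y=(U_j,F)$. View $P_{ab}$ as a law on $(Y,\pi)$. For each of the four inputs $(a,b)$, define a law $Q_{ab}$ as follows. Draw $Y$ from its true marginal. Draw each message of Alice from its true conditional law given $Y$, the earlier messages and $x_j=a$. Do the same for Bob with $y_j=b$. Conditional laws that are undefined may be chosen arbitrarily.

Let $ab\in\{00,01,10\}$. By Pinsker's inequality and the last two terms of $\kappa_j$, the laws of $Y$ under these three inputs are within $O(\sqrt{\kappa_j})$ of one another. Given $Y$, the divergence between the transcripts under $P_{ab}$ and $Q_{ab}$ has average $\sum_tV_{j,t}$. Therefore
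\begin{equation}\label{eq:close}
\|P_{ab}-Q_{ab}\|_1=O(\sqrt{\kappa_j})\qquad\text{for }ab\in\{00,01,10\}.
\end{equation}

\paragraph{Stopping early.} On partial transcripts of positive $Q_{11}$-probability, let $\alpha=Q_{01}/Q_{11}$ and $\beta=Q_{10}/Q_{11}$. Then $Q_{00}=\alpha\beta Q_{11}$. Both ratios start at $1$, and each message changes at most one of them. Stop when one of them first falls below $\theta$. If it is $\alpha$, then on the partial transcript
\[2\theta Q_{10}-Q_{00}=\beta(2\theta-\alpha)Q_{11}\ge\theta^2Q_{11}.\]
The case of $\beta$ is symmetric. The stopped partial transcripts are disjoint events. So, under $Q_{11}$, the probability that $\cG$ holds and we stop is at most $\theta^{-2}\df(Q)$. Here $\df(Q)$ is $\df_j$ computed with $Q$ in place of $P$, and $\df(Q)\le\df_j+O(\sqrt{\kappa_j})$ by~\eqref{eq:close}.

Define, pointwise and with $0/0=0$,
\[\psi(Q)=\frac{Q_{01}Q_{10}}{\max(Q_{00},\,\theta Q_{01},\,\theta Q_{10})}.\]
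This function of three arguments is $O(\theta^{-2})$-Lipschitz. On full transcripts of positive $Q_{11}$-probability that were never stopped, $\psi(Q)=Q_{11}$. Since $Q_{11}(\cG)=\Pr[\cG]$, we get
\[\sum_\cG\psi(Q)\ge\Pr[\cG]-\theta^{-2}\df(Q).\]
On the other hand, the players' remaining inputs are independent given $U_j$. So $P_{01}P_{10}=P_{00}P_{11}$ pointwise, and hence $\psi(P)\le P_{11}$. Combining these facts with~\eqref{eq:close} gives
\[\Pr[\cG]-P_{11}(\cG)\le O(\theta^{-2})(\df_j+\sqrt{\kappa_j}).\]
Now sum over $j$ and apply Cauchy--Schwarz.\qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A hierarchy of cuts}

Put $L=\lceil\log_2k\rceil+4$.

\begin{lemma}\label{lem:hier}
There is a rooted tree $\cT$ of subsets of $K$, with root $K$ and at most $L$ nodes on each root-to-leaf path, in which every internal node is partitioned by its two or more children. Its nodes have weights $w_v\ge0$, with $w_K=0$ and total $W$, such that:
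\begin{enumerate}
\item[(i)] $W\ge\ST/4$.
\item[(ii)] Every chain and every antichain has weight at most $\Phi$. In particular, $W\le L\Phi$.
\item[(iii)] For every protocol and input distribution there are sets $B_v\subset V$, for $v\ne K$, with $B_v\cap K=v$. They are nested or disjoint just as the nodes $v$ are. If $c_v$ is the expected communication across the cut of $B_v$, then $\sum_vw_vc_v$ is at most $16$ times the cost.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\ge0$, join terminals at distance less than $2^i$, and let $\cP_i$ be the partition into components. A minimum spanning tree of $(K,d)$ has $|\cP_i|-1$ edges of length at least $2^i$. Hence $\ST\le\sum_i2^i(|\cP_i|-1)$. The terms with $2^i<D/(4k)$ sum to at most $D/2$.

Let $\cT$ consist of $K$ and the parts of all remaining $\cP_i$, ordered by inclusion. For $v\ne K$, let $w_v=2^i$ for the largest $i$ with $v\in\cP_i$. This gives (i). We have $w_v\le d(v,K\setminus v)\le D$, which bounds the depth. The weights on a chain are distinct powers of two, so they sum to at most $2D$. For an antichain with at least two nodes, take one terminal from each node as $K'$. This gives (ii).

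For (iii), let $B_v$ be the ball around the set $v$ whose cut is cheapest among the integer radii $t$ with $\lfloor w_v/4\rfloor\le t<w_v/2$. There are at least $w_v/4$ such radii. A child's radius is at most its parent's, and incomparable nodes $u,v$ are at distance at least $\max(w_u,w_v)$. This gives nesting and disjointness. If an edge leaves a candidate ball through its endpoint $a$, then $t=d(a,K)$ and $v$ contains the terminals nearest to $a$. At most two values of $w_v$ allow this $t$. So each edge lies in at most four candidate cuts.
\end{proof}

Set
\[\delta=1/L,\qquad q=\lceil L^{1/30}\rceil,\qquad s=\lceil L/q^2\rceil,\qquad\eps=10^{-6}\,\delta\ln L.\]
We may assume that $L$ is sufficiently large, that $\Phi\le W\delta\ln L$, and that $\eps n\ge2$. If any of these fails, then Theorem~\ref{thm:main} follows from Appendix~\ref{app:phi} and Lemma~\ref{lem:hier}. Suppose, for a contradiction, that some protocol has cost less than $\eps nW/200$. Below, $o(1)$ refers to $L\to\infty$.

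\subsection{The hard distribution and a random chain}

Let $\rho(v)=\sum_{u\subseteq v}w_u/W$, and call $v$ \emph{light} if $\rho(v)\le q^{-2}$. The other nodes lie on at most $q^2$ chains, so their weight is at most $q^2\Phi=o(W)$. Define a distribution $\sigma$ by picking a light node with probability proportional to its weight, and then a uniform light ancestor of it. (A node counts as its own ancestor.) Then $\sigma(v)\ge\rho(v)/L$ for light $v$.

Columns are independent. Each column $C$ is generated as follows.
\begin{enumerate}
\item Choose a set $Z$ of \emph{sources}. With probability $1/3$ each, it is $\{K\}$, $\{z\}$ or $\{z,z'\}$, where $z,z'$ are independent samples from $\sigma$.
\item Independently, each internal node picks a uniform \emph{favorite} child, and each non-root node is \emph{closed} with probability $\delta$.
\item Sources are \emph{active}. A child of an active node is active if it is the favorite or is not closed. Terminals in active leaves get $0$, and all other terminals get $1$.
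\end{enumerate}
Following favorites down from a source leads to a zero. So the sets are always disjoint.

Let $\xi_v$ denote the choices in step 2 that belong to $v$ and its descendants. Let $O_v$ denote the rest of $C$, including $Z$. Then $O_v$ is independent of $\xi_v$ and determines the bits outside $v$. Let $X_v$ be the bits inside $v$, and let $\nu_z$ be the law of the bits when $z$ is the only source.

For light $v$ we have $\Pr[X_v=\one]\ge1/4$. Indeed, a single source from $\sigma$ falls in the maximal light subtree containing $v$ with probability at most $2q^{-2}$.

Apply Lemma~\ref{lem:hier}(iii) to this distribution, and put $\Pi_v=\Pi_{B_v}$. Call $v$ \emph{good} if it is light and $c_v+1\le\eps n$. By Lemma~\ref{lem:entropy}, good nodes satisfy $H(\Pi_v\mid r)\le\eps n$. Nodes with $c_v+1>\eps n$ have $c_v>\eps n/2$, so their weight is less than $W/4$. The good nodes with at most $sq$ good ancestors form $sq$ antichains, and so have weight at most $sq\Phi=o(W)$. The remaining good nodes therefore have weight at least $W/2$.

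Pick one of these remaining nodes with probability proportional to its weight. Let $v_0\supset v_1\supset\dots\supset v_{sq}$ be its highest $sq+1$ good ancestors. Any fixed node $v$ is on this chain with probability at most $2\rho(v)$, and each $v_i$ determines its predecessors. For $0\le b\le q$, put $T_b=v_{bs}$. For $b\in[q]$, let $S_b$ be uniform in the block $v_{(b-1)s+1},\dots,v_{bs}$. The chain and these choices are independent of the input.

\subsection{Likelihood ratios}

Fix a column $j$ and nodes $z\subseteq u\ne K$. For a setting $\beta$ of the bits of $u$ in column $j$, let $a(\beta)$ be the probability that $B_u$ is consistent with $\Pi_u$. Here $r$, $X_u^{<j}$ and $O_u^{>j}$ are held fixed, and $\xi_u^{>j}$ is drawn afresh. Define
\[\lambda^j_u(z)=\frac{\E_{\beta\sim\nu_z}\,a(\beta)}{a(\one)},\]
with value $\infty$ if $a(\one)=0$. This ratio is a function of $(r,\Pi_u,X_u^{<j},O_u^{>j})$. It is small when the transcript rules out a source at $z$. We often omit the superscript $j$.

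\begin{lemma}\label{lem:change}
Fix the bits of column $j$ outside $u$. Let $\Pr_\one$ and $\Pr_z$ refer to filling $u$ with ones and with a sample from $\nu_z$, respectively. Let $\cE$ be determined by $r$, $C^{<j}$, $O_u^{>j}$, the output, and the messages on edges not inside $B_u$. Then
\[{\Pr}_z[\cE]\ge\E_\one[1_\cE\,\lambda_u(z)].\]
If $\lambda_u(z)$ is finite on $\cE$, then equality holds, and for all $u'$ with $z\subseteq u'\subseteq u$,
\[\E_\one[1_\cE\,\lambda_{u'}(z)]\le\E_\one[1_\cE\,\lambda_u(z)].\]
\end{lemma}
\begin{proof}
Condition on $r$, $C^{<j}$ and $O_u^{>j}$. This fixes all inputs outside $B_u$, so $\cE$ depends only on $\Pi_u$. By the rectangle property, the probability of a value of $\Pi_u$ is $a(\beta)$ times a factor that does not depend on $\beta$. This gives the first two claims. The event $\cE$ also satisfies the hypothesis for $u'$. For the last claim, combine the inequality for $u'$ with the equality for $u$.
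\end{proof}

Averaging over the rest of the chain only, define
\[\Lambda_b=\sum_{b'>b}\E\big[\lambda_{T_b}(S_{b'})\mid T_b\big].\]
We write $\Lambda^j(T)$ for $\Lambda_0$ in column $j$ when $T_0=T$.

\subsection{Cheap clusters seldom rule out a source}

\begin{lemma}\label{lem:hide}
On average over $T_0$ and a uniform $j\in[n]$,
\[\Pr\big[\Lambda^j(T_0)\le q^{-3}\ \big|\ X^j_{T_0}=\one\big]\le0.01.\]
\end{lemma}
\begin{proof}
For good nodes $S\supseteq T$, the chain rule gives
\begin{align}
\E_j\,I\big(C^j;\ r,\Pi_T,X_T^{<j},C^{>j}\mid X_T^j\big)&\le\eps,\label{eq:i1}\\
\E_j\,I\big(C^j;\ r,\Pi_S,\Pi_T,X_S^{<j},C^{>j}\mid X_S^j\big)&\le2\eps,\label{eq:i2}\\
\E_j\,I\big(\xi_S^j;\ r,\Pi_S,C^{<j},O_S^{>j}\mid O_S^j\big)&\le\eps.\label{eq:i3}
\end{align}
Indeed, the sums over $j$ are $I(C;\Pi_T|r,X_T)$, $I(C;\Pi_S,\Pi_T|r,X_S)$ and $I(\xi_S;\Pi_S|r,O_S)$, where now all columns are included.

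Choose $b\in[q]$ uniformly, and write $S=S_b$ and $T=T_b$. Consider three events in column $j$:
\begin{itemize}
\item $\Omega_0$ is the event $X_{T_0}=\one$. It has probability at least $1/4$.
\item $\Omega_S$ is the event that $Z=\{K\}$, the parent of $S$ is active, and $S$ is not its favorite. It is determined by $O_S$ and has probability at least $\frac13(1-\delta)^L\frac12\ge\frac1{24}$.
\item $D_S$ is the event that $\Omega_S$ holds and $S$ is closed. It implies $X_S=\one$, and $\delta/24\le\Pr[D_S]\le\delta$. These events are disjoint for different nodes $S$ of a chain.
\end{itemize}
Let $\Pr_0$ and $\Pr_D$ denote probability conditioned on $\Omega_0$ and on $D_S$, respectively, and then averaged over $j$, $b$, the chain and the choices within blocks. Define
\[E_b=\{\lambda_{S_b}(S_b)>1/q\ \text{ and }\ \Lambda_b\le q^{-2}\}.\]

\emph{Step 1: comparing levels.} Under $\Omega_0$ all nodes of the chain hold only ones, so Lemma~\ref{lem:change} applies. By its last claim and Markov's inequality,
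\[{\Pr}_0[\Lambda_0\le q^{-3},\ \Lambda_b>q^{-2}]\le q^2\,\E_0[1_{\Lambda_0\le q^{-3}}\,\Lambda_0]\le1/q.\]
In the same way, for each fixed $b$,
\[\sum_{b'>b}{\Pr}_0[E_b\cap E_{b'}]\le q\,\E_0[1_{\Lambda_b\le q^{-2}}\,\Lambda_b]\le1/q.\]
The number of events $E_1,\dots,E_q$ that occur is at most one plus the number of pairs that occur. So for uniform $b$ we have $\Pr_0[E_b]\le2/q$.

\emph{Step 2: passing to $D_S$.} Apply Lemma~\ref{lem:info}(b) to~\eqref{eq:i1} with $\Omega=\{X_T^j=\one\}$. Do this once with the $s$ disjoint events $D_S$ of block $b$, and once with $\Omega_0$. The average divergences are at most $24\eps/(s\delta)$ and $4\eps$, and both are $o(1)$. The variables observed in~\eqref{eq:i1} determine $\Lambda_b$. So Pinsker's inequality gives
\[{\Pr}_0[\Lambda_b\le q^{-2}]\le{\Pr}_D[\Lambda_b\le q^{-2}]+o(1).\]

\emph{Step 3: $S$ rarely rules out a source at $S$.} Let $\cE=\{\lambda_S(S)\le1/q\}$. Given $\Omega_S$, the bits of $S$ are all ones if $S$ is closed, and follow $\nu_S$ otherwise. The bits outside $S$ are independent of them. The equality in Lemma~\ref{lem:change} therefore gives $\Pr[\cE\mid\Omega_S]\le\delta+1/q$.

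Since $\xi_S^j$ is independent of $O_S^j$, inequality~\eqref{eq:i3} remains true with $1_{\Omega_S}$ in place of $O_S^j$ as the conditioning. Apply Lemma~\ref{lem:info}(b) with $D_S\subseteq\Omega_S$, and then part (a) with $t=q$. This yields
\[{\Pr}_D[\lambda_S(S)\le1/q]\cdot\ln q\le24\eps/\delta+2.\]

\emph{Step 4: $E_b$ is rare under $D_S$.} The variables observed in~\eqref{eq:i2} determine $E_b$. Take $\Omega=\Omega_0\cup D_S$, on which $X_S^j=\one$. Then $\Pr[E_b\mid\Omega]\le\Pr[E_b\mid\Omega_0]+4\delta$. Apply Lemma~\ref{lem:info} as before, average, and use Step 1. This yields
\[{\Pr}_D[E_b]\cdot\ln q\le48\eps/\delta+q(2/q+4\delta)\le48\eps/\delta+3.\]

If $\Lambda_b\le q^{-2}$, then either $\lambda_S(S)\le1/q$ or $E_b$ holds. The four steps therefore give
\[{\Pr}_0[\Lambda_0\le q^{-3}]\le\frac{72\eps/\delta+5}{\ln q}+o(1)\le72\cdot30\cdot10^{-6}+o(1)<0.01.\qedhere\]
\end{proof}

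\subsection{From the hierarchy to two parties}

Call the possible values of $T_0$ \emph{top nodes}. They form an antichain, and each has probability at most $2q^{-2}$. Split them into groups $\cA$ and $\cB$, each of probability at least $1/3$. Let $\mu_\cA$ and $\mu_\cB$ be the conditional laws of $T_0$. Independently of the input, draw a sample $\cS$ of $q$ nodes from $\mu_\cA$ and $q$ nodes from $\mu_\cB$, with replacement.

\paragraph{Special columns.} For uniform $b\in[q]$, we have $\Pr[S_b=v]\le2\rho(v)/(sq)\le2q\,\sigma(v)$. Let $\sigma_\cA$ be the law of $S_b$ given $T_0\in\cA\setminus\cS$, and define $\sigma_\cB$ likewise. The conditioning events have probability at least $1/4$, so $\sigma_\cA,\sigma_\cB\le8q\,\sigma$.

Consider the following source set. Draw $(x,y)$ uniformly from $\{00,01,10\}$. Include a source from $\sigma_\cA$ if $x=0$, and an independent source from $\sigma_\cB$ if $y=0$. The law of this set is at most $64q^2$ times the law of $Z$.

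Hence, using $\cS$, $Z^j$ and an extra coin, we can declare column $j$ \emph{special} with probability exactly $p=1/(64q^2)$, in such a way that special columns have this source law. Let $J$ be the set of special columns, and let $(x_j,y_j)$ be their pairs. In a special column, every sampled node holds only ones.

\paragraph{The two-party protocol.} Let $\Pub$ consist of $r$, $\cS$, $J$, and all data of the non-special columns except $\xi_T$ for the unsampled top nodes $T$. Given $\Pub$, the pairs $(x_j,y_j)_{j\in J}$ are independent and uniform on $\{00,01,10\}$.

Alice holds $x$. She privately draws $\xi_T$ in all columns for the unsampled $T\in\cA$, and a source from $\sigma_\cA$ wherever $x_j=0$. She simulates the nodes in $\bigcup_{T\in\cA}B_T$. Bob does the same with $y$ and $\cB$, and he also simulates all remaining nodes. The transcript $\pi$ lists, round by round, all messages on edges that do not lie inside a single $B_T$ with $T$ a top node, and then the output. Idle edges are recorded by a blank symbol, so the speaking order is fixed.

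Let $F=(\Pi_T)_{T\in\cS}$. Then $H(F\mid\Pub)\le2q\eps n$. For sampled $T$, the variable $\Pub$ determines $X_T$, as well as the law of $X_T$ given $O_T$. So $\Lambda^j(T)$ is a function of $\Pub$ and $F$. Let $\cG_j$ be the event that the output is ``disjoint'' and that, in each group, at least half of the samples have $\Lambda^j(T)>q^{-3}$.

Let $\bP$ denote probability for a uniform $j$, conditioned on $j\in J$. Let $\bP_{ab}$ be the same with the $j$th pair overwritten by $(a,b)$. Apply Theorem~\ref{thm:two} for each value of $\Pub$, with $\theta=q^{-4}/16$. Take expectations and divide by $pn$. By Cauchy--Schwarz,
\begin{equation}\label{eq:final}
\bP(\cG_j)-\bP_{11}(\cG_j)\le O(q^8)\Big(\df+\sqrt{2q\eps/p}\Big),
\end{equation}
where $\df$ is the average of $\df_j$ under $\bP$.

\paragraph{The left side is at least $1/6$.} Under $\bP_{11}$, column $j$ is all ones, so correctness gives $\bP_{11}(\cG_j)\le1/3$.

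Fix $\cS$ and a sampled node $T$. Apply Lemma~\ref{lem:info}(b) to~\eqref{eq:i1}, with the extra coin adjoined to $C^j$ and with $\{j\in J\}\subseteq\{X_T^j=\one\}$. On average over $j$, replacing the condition $X_T^j=\one$ by $j\in J$ changes the law of $\Lambda^j(T)$ by at most $\sqrt{\eps/p}=o(1)$ in total variation. By Lemma~\ref{lem:hide}, each sample therefore has $\Lambda^j(T)\le q^{-3}$ with $\bP$-probability at most $0.03+o(1)$. Markov's inequality in each group, together with correctness, gives
\[\bP(\cG_j)\ge2/3-0.12-o(1)\ge1/2.\]

\paragraph{The right side is $o(1)$.} Let $\cE\subseteq\cG_j$ be any event determined by $(j,\Pub,U_j,\pi)$. Fix $j$, $\cS$ and the extra coins of the other columns. For an unsampled $T\in\cA$, both $\Pub$ and $U_j$ are then functions of $r$ and $O_T^{\ne j}$. So Lemma~\ref{lem:change} applies to $\cE$ with $u=T$.

The experiment $\bP_{00}$ differs from $\bP_{10}$ only by a source from $\sigma_\cA$ in column $j$. That source lies in $T$ with probability at least $\mu_\cA(T)$, and its average likelihood ratio there is $\Lambda^j(T)/q$. Hence
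\[\bP_{00}(\cE)\ge\mathbf{E}_{10}\Big[1_\cE\sum_{T\in\cA\setminus\cS}\mu_\cA(T)\,\Lambda^j(T)/q\Big].\]
Let $\varphi=\mu_\cA\{T:\Lambda^j(T)>q^{-3}\}$. The sampled nodes have $\mu_\cA$-mass at most $6/q$. So when $\varphi\ge1/4$, the sum above is at least $q^{-4}/8=2\theta$. It follows that
\[2\theta\,\bP_{10}(\cE)-\bP_{00}(\cE)\le\bP_{10}(\cG_j\text{ and }\varphi<1/4).\]

Before any conditioning, $\cS$ is independent of $r$ and the columns. By Hoeffding's inequality, the probability that $\varphi<1/4$ while half of the samples from $\cA$ have $\Lambda^j(T)>q^{-3}$ is at most $e^{-q/8}$. The law $\bP_{10}$ arises by conditioning on an event of probability $p/3$. So the last display is at most $(3/p)e^{-q/8}$.

The same holds with the groups exchanged. Choosing $\cE$ to be the set on which the relevant summand of $\df_j$ is positive, we get $\df\le(6/p)e^{-q/8}$. The right side of~\eqref{eq:final} is thus
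\[O\big(q^{10}e^{-q/8}+q^{19/2}\sqrt{\ln L/L}\big)=o(1),\]
because $q=O(L^{1/30})$. This is a contradiction.

Every protocol therefore costs at least $\eps nW/200$. By Lemma~\ref{lem:hier}(i), this is $\Omega(n\cdot\ST\cdot\log\log k/\log k)$.\qed

\end{document}
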